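\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{enumitem}
\setenumerate{label=(\alph*)}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cpa}[1]{\KK\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sg}{\mathrm{sg}}
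\newcommand{\Grel}{\Gamma_{\mathrm{rel}}}
\newcommand{\Ltensor}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\sGP}{\underline{GP}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pvd}{pvd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}

\title{A preprojective model for generalised cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A potential $W$ on a quiver $Q$ determines an ideal $I_W$ of the complete preprojective algebra $\Pi$ of $Q$, generated by the elements $a^*-\partial_aW$. We prove that when $(Q,W)$ is Jacobi-finite, its cluster category is the stable category of Gorenstein projective modules over $\Pi/I_0I_W$, provided that no component of $Q$ is linearly oriented of type $\mathsf{A}$. Every generalised cluster category of a Jacobi-finite quiver with potential therefore comes from a quotient of a preprojective algebra. More generally, for quivers without Dynkin components, any product of pairwise transverse ideals $I_W$ yields a stably $2$-Calabi--Yau Frobenius category, with a cluster-tilting object given by the partial products. Special cases are the categories attached to powers of a Coxeter element and the Cohen--Macaulay modules over plane curves with smooth branches. For non-degenerate potentials, we show that our categories categorify cluster algebras with explicit frozen variables.
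\end{abstract}
\maketitle

\section{Introduction}

Two constructions account for much of the additive categorification of cluster algebras. The first is due to Gei\ss--Leclerc--Schr\"oer \cite{GLS} and Buan--Iyama--Reiten--Scott \cite{BIRS}. A reduced word for a Weyl group element determines a product of ideals in a preprojective algebra $\Pi$. The submodules of projective modules over the quotient by this product form a Frobenius category, and the partial products give a cluster-tilting object. This construction is concrete and comes with frozen variables, but the quivers it produces are of a special shape.

The second is due to Amiot \cite{Am}. It accepts any Jacobi-finite quiver with potential $(Q,W)$ and returns a triangulated category $\cC_{Q,W}$. This category is a Verdier quotient of the perfect derived category of a dg-algebra, and it has no frozen variables.

Amiot, Reiten and Todorov \cite{ART} showed that the stable categories arising from the first construction are all instances of the second. In the other direction, the cluster category of an acyclic quiver is obtained, apart from exceptions in type $\mathsf{A}$, from the square of a Coxeter element \cite[\S III.3]{BIRS}. A quiver with oriented cycles does not determine a Coxeter element, and a word in a Weyl group does not record a potential. We show that there is nevertheless a converse in general, obtained by using different ideals.

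Let $\Pi$ be the complete preprojective algebra of a finite quiver $Q$, which may have loops and $2$-cycles. For a potential $W$ on $Q$, let
\[I_W=\overline{\langle a^*-\partial_aW:a\in Q_1\rangle}\subseteq\Pi.\]
Since $\sum_a[a,\partial_aW]=0$, the quotient $\Pi/I_W$ is a copy of the complete path algebra $\cpa{Q}$. The quotient $\Pi/(I_W+I_{W'})$ is the Jacobian algebra $J(Q,W-W')$, and we call $W$ and $W'$ \emph{transverse} if it is finite-dimensional. We write $\GP(B)$ for the Frobenius category of Gorenstein projective modules over an algebra $B$ (Definition~\ref{d:GP}).

\begin{mainthm}[A preprojective model]
\label{t:main}
Let $(Q,W)$ be a Jacobi-finite quiver with potential such that no component of $Q$ is a linearly oriented quiver of type $\mathsf{A}_n$, $n\geq1$. Let $B=\Pi/I_0I_W$. Then
\begin{enumerate}
\item there is a triangle equivalence $\sGP(B)\simeq\cC_{Q,W}$,
\item the module $B\oplus\Pi/I_0$ is cluster-tilting in $\GP(B)$, and corresponds to the canonical cluster-tilting object of $\cC_{Q,W}$, and
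\item the objects of $\GP(B)$ are the direct summands of submodules of finite codimension in finitely generated free $B$-modules.
\end{enumerate}
\end{mainthm}

The excluded components are acyclic, so they are covered by \cite[\S III.3]{BIRS}, using a different preprojective algebra if necessary. This gives the converse mentioned above.

\begin{maincor}
\label{c:all}
The cluster category of every Jacobi-finite quiver with potential is triangle equivalent to $\sGP(B)$ for a quotient $B$ of a complete preprojective algebra.
\end{maincor}

By the recognition theorems of Keller--Liu \cite{KL} and Tomonaga \cite[Cor.~4.9]{To}, in characteristic zero this covers all Hom-finite $2$-Calabi--Yau categories with a cluster-tilting object and a suitable Calabi--Yau enhancement.

One may think of $\Pi$ as the cotangent bundle of $\cpa{Q}$, in which $I_0$ cuts out the zero section and $I_W$ the graph of $dW$. The Ginzburg dg-algebra is the derived intersection of these two Lagrangians, a viewpoint developed by Bozec, Calaque and Scherotzke \cite{BCS}. Theorem~\ref{t:main} says that the cluster category measures the singularity of their \emph{union}. This suggests allowing more branches, and we prove the theorem in that generality.

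\begin{mainthm}[Products of transverse ideals]
\label{t:products}
Let $W_1,\dotsc,W_m$ be pairwise transverse potentials on $Q$, with $m\geq2$. Assume that $Q$ has no Dynkin component, or that $m=2$ and $Q$ has no linearly oriented component of type $\mathsf{A}$. Put
\[B_s=\Pi/I_{W_1}\dotsm I_{W_s},\qquad B=B_m,\qquad T=B_1\oplus\dotsb\oplus B_m.\]
Then
\begin{enumerate}
\item $T$ is a cluster-tilting object of $\GP(B)$, and $\End_B(T)^{\op}$ is the frozen Jacobian algebra of the ice quiver with potential in Definition~\ref{d:tower},
\item $\sGP(B)$ is Hom-finite and $2$-Calabi--Yau, and is triangle equivalent to the cluster category of the mutable part of this ice quiver with potential, with $T$ corresponding to the canonical cluster-tilting object, and
\item the objects of $\GP(B)$ are the direct summands of submodules of finite codimension in finitely generated free $B$-modules.
\end{enumerate}
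\end{mainthm}

For acyclic $Q$ this recovers the category attached to the $m$-th power of a Coxeter element. For the quiver with one loop it recovers the cluster-tilting objects of Burban--Iyama--Keller--Reiten \cite{BIKR} on plane curves. Every Jacobi-finite $W$ provides transverse families of any size, since $\lambda W$ and $\mu W$ are transverse for scalars $\lambda\ne\mu$.

Our starting point was Pressland's Frobenius categorification of acyclic cluster algebras with polarised principal coefficients \cite{P2}. He attaches to any $(Q,W)$ an internally Calabi--Yau algebra $A_{Q,W}$, with boundary algebra $B_{Q,W}$, and uses acyclicity to ensure that it is Noetherian. He also observes that the natural map from a preprojective algebra to a boundary algebra is seldom surjective \cite[\S8]{P2}. We follow his method with a different ice quiver, for which this map is surjective and has a kernel that can be computed. The following result applies to both ice quivers.

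\begin{mainthm}[Categorification]
\label{t:categorification}
Work over $\CC$, let $Q$ have no loops or $2$-cycles, and let $W$ be Jacobi-finite and non-degenerate.
\begin{enumerate}
\item If $Q$ is as in Theorem~\ref{t:main}, then $\GP(\Pi/I_0I_W)$ categorifies (Definition~\ref{d:categorifies}) the cluster algebra with frozen variables $y_i$, $i\in Q_0$, and initial exchange relations
\[x_ix_i'=y_i\prod_{i\to j}x_j+\prod_{j\to i}x_j\prod_{i\to j}y_j.\]
\item The category $\GP(B_{Q,W})$ categorifies the cluster algebra of $Q$ with polarised principal coefficients.
\end{enumerate}
\end{mainthm}

The closest earlier work on the non-Noetherian case is that of Keller and Wu \cite{KW}. They show that a Higgs category is Frobenius exact, with the expected stable category, whenever the relative Ginzburg algebra is concentrated in degree $0$ and the mutable part is Jacobi-finite. Together with \cite{P2}, this already gives some Frobenius model of each $\cC_{Q,W}$. They realise the Higgs category as a subcategory of modules over the boundary algebra, and identify it with the full Gorenstein projective category under a coherence hypothesis. Their bijection with cluster variables assumes non-degeneracy at all vertices, frozen or not. Our main contribution is the preprojective description in Theorems~\ref{t:main} and \ref{t:products}. We also dispense with those two hypotheses for the categories considered here.

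Our models are Hom-finite only when $Q$ is acyclic. Theorem~\ref{t:categorification} concerns reachable objects, and we do not settle the question of which rigid objects are reachable.

Section~\ref{s:background} collects the background. We define our ice quiver with potential in Section~\ref{s:tower}, show in Section~\ref{s:CY} that its relative Ginzburg algebra is concentrated in degree $0$, and compute its boundary algebra in Section~\ref{s:boundary}. No finiteness assumption is needed for these two results. Theorems~\ref{t:main} and \ref{t:products} are proved in Section~\ref{s:GP}, and Theorem~\ref{t:categorification} in Section~\ref{s:mutation}. Section~\ref{s:examples} contains examples.

We work over an algebraically closed field $\KK$. Modules are left modules unless stated otherwise. An arrow $a$ runs from $ta$ to $ha$, and paths compose from right to left. Potentials are possibly infinite combinations of cycles of length at least $2$. The product of closed ideals always means the closure of their algebraic product.

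\section{Preprojective algebras and cluster categories}
\label{s:background}

Let $\Lambda=\KK\overline{Q}/\langle\sum_a[a,a^*]\rangle$ be the preprojective algebra of $Q$, so that $\Pi$ is its completion at the arrow ideal. Let $\Lambda_n$ be the span of the paths containing exactly $n$ starred arrows, with $\Lambda_n=0$ for $n<0$. For $i\in Q_0$, the presentation of $\Lambda$ gives a complex
\begin{equation}
\label{eq:koszul}
e_i\Lambda_{n-1}\longrightarrow\bigoplus_{ta=i}e_{ha}\Lambda_{n-1}\oplus\bigoplus_{ha=i}e_{ta}\Lambda_n\longrightarrow e_i\Lambda_n,
\end{equation}
with maps $x\mapsto(ax,a^*x)$ and $(u,w)\mapsto\sum a^*u_a-\sum aw_a$. It is exact in the middle. The second map is surjective unless $n=0$, when its cokernel is spanned by $e_i$. We call $(Q,m)$ \emph{admissible} if it satisfies the hypothesis on components in Theorem~\ref{t:products}.

\begin{lem}
\label{l:koszul}
If $(Q,m)$ is admissible and $n\leq m-1$, then the first map of \eqref{eq:koszul} is injective.
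\end{lem}
\begin{proof}
We may assume that $Q$ is connected. If it is not Dynkin, then $\Lambda$ is Koszul of global dimension $2$, with \eqref{eq:koszul} a graded piece of its Koszul resolution \cite{EE}. If $Q$ is Dynkin, then $m=2$, and the kernel lies in the intersection of $\Lambda_0=\KK Q$ with the socle of $\Lambda$. The socle is spanned by paths of length $h-2$, for $h$ the Coxeter number \cite{BBK}. The only Dynkin quivers containing a path of this length are the linearly oriented ones of type $\mathsf{A}$.
\end{proof}

Now let $(R,F,V)$ be an ice quiver with potential, consisting of a finite quiver $R$, a frozen subquiver $F$ and a potential $V$. Its \emph{relative Ginzburg algebra} $\Grel$ \cite{Wu,KW} is the complete graded path algebra generated by the arrows of $R$ in degree $0$, a reversed arrow $\bar{x}$ in degree $-1$ for each unfrozen arrow $x$, and a loop $t_v$ in degree $-2$ at each mutable vertex $v$. The differential is
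\[d\bar{x}=\partial_xV,\qquad dt_v=e_v\Big(\sum_{x\notin F_1}[x,\bar{x}]\Big)e_v.\]
The \emph{frozen Jacobian algebra} is $A=H^0(\Grel)$. We write $f$ for the sum of the frozen vertex idempotents, and call $fAf$ the \emph{boundary algebra}.

Deleting the frozen vertices leaves a quiver with potential $(R^\circ,V^\circ)$, the \emph{mutable part}. Its Ginzburg algebra $\Gamma$ and Jacobian algebra $J$ are the quotients of $\Grel$ and $A$ by the closed ideals generated by $f$. Its cluster category is $\cC_{R^\circ,V^\circ}=\per\Gamma/\pvd\Gamma$, where $\pvd\Gamma$ consists of the dg-modules with finite-dimensional total cohomology.

\begin{thm}[{\cite{Am}, \cite[Appendix]{KY}}]
\label{t:amiot}
If $J$ is finite-dimensional, then $\cC_{R^\circ,V^\circ}$ is Hom-finite and $2$-Calabi--Yau, and $\Gamma$ is a cluster-tilting object in it.
\end{thm}

For a mutable vertex $v$ and an $A$-module $X$, let $C_v(X)$ be the complex
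\[e_vX\longrightarrow\bigoplus_{tx=v}e_{hx}X\longrightarrow\bigoplus_{hy=v}e_{ty}X\longrightarrow e_vX,\]
ending in degree $0$. The outer maps are given by the arrows $x$ and $y$. The middle map has entries $\partial_{xy}V$, where $\partial_xV=\sum_yy\,\partial_{xy}V$. For frozen $v$, we define $C_v(X)$ by omitting the first term and letting $x$ range over unfrozen arrows only.

Let $\fm$ be the closed ideal of $\Grel$ generated by all its arrows. The right ideal $e_v\fm$ is freely generated by those with head $v$, so the cone of $e_v\fm\to e_v\Grel$ is a cofibrant resolution of the simple right module $S_v^{\op}$. Hence
\begin{equation}
\label{eq:tor}
S_v^{\op}\Ltensor_{\Grel}X\cong C_v(X).
\end{equation}
The simple left module $S_v$ has a resolution of the same kind. We say that $\Grel$ is \emph{concentrated in degree $0$} if $\Grel\to A$ is a quasi-isomorphism.

\begin{lem}
\label{l:simples}
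Suppose that $\Grel$ is concentrated in degree $0$. Then every simple $A$-module has a resolution of length at most $3$ by finitely generated projectives. For mutable $v$, we have $\Ext^n_A(S_v,A)=0$ for $n\neq3$, and $\Ext^n_A(S_v,Af)=0$ for all $n$. The same holds for $A^{\op}$.
\end{lem}
\begin{proof}
By \eqref{eq:tor}, $C_v(A)$ resolves $S_v^{\op}$. Its mirror image
\begin{equation}
\label{eq:left-res}
0\longrightarrow Ae_v\longrightarrow\bigoplus_{hy=v}Ae_{ty}\longrightarrow\bigoplus_{tx=v}Ae_{hx}\longrightarrow Ae_v
\end{equation}
resolves $S_v$, where for frozen $v$ we omit the first copy of $Ae_v$ and the frozen arrows $y$. For mutable $v$, applying $\Hom_A(-,A)$ to \eqref{eq:left-res} gives $C_v(A)[-3]\cong S_v^{\op}[-3]$, by cyclic invariance of $V$. Finally, $S_v^{\op}f=0$.
\end{proof}

Our boundary algebras need not be Noetherian, so we fix a definition of Gorenstein projectivity that does not assume this.

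\begin{defn}
\label{d:GP}
A \emph{complete resolution} over an algebra $B$ is an exact complex $P_\bullet$ of finitely generated projective modules such that $\Hom_B(P_\bullet,B)$ is exact. The category $\GP(B)$ consists of the modules $\coker(P_1\to P_0)$ for such complexes.
\end{defn}

A bounded complex of modules is \emph{pseudo-coherent} if it is quasi-isomorphic to a right bounded complex of finitely generated projectives. Let $\cD_{\sg}(B)$ be the quotient of the derived category of such complexes by $\per B$. We use the following standard facts, going back to Buchweitz \cite{Bu}. The category $\GP(B)$ is closed under extensions and summands, and is Frobenius, with projective objects $\add B$. For pseudo-coherent modules $M$ and $N$,
\begin{equation}
\label{eq:buchweitz}
\sHom_B(M,N)\cong\Hom_{\sg}(M,N)\qquad\text{whenever }\Ext^{>0}_B(M,B)=0.
\end{equation}
Indeed, the right-hand side is $\varinjlim\sHom_B(\Omega^nM,\Omega^nN)$, and the hypothesis makes the transition maps bijective. In particular, $\sGP(B)$ is a full triangulated subcategory of $\cD_{\sg}(B)$.

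\section{An ice quiver for a sequence of potentials}
\label{s:tower}

Fix an admissible pair $(Q,m)$ and potentials $W_1,\dotsc,W_m$ on $Q$, not yet assumed to be transverse. Abbreviate $I_r=I_{W_r}$ for $1\leq r\leq m$.

\begin{defn}
\label{d:tower}
The quiver $R$ has vertices $(i,r)$ for $i\in Q_0$ and $1\leq r\leq m$; we call $r$ the \emph{level}. For $a\in Q_1$ and $i\in Q_0$, it has arrows
\begin{align*}
a_r&\colon(ta,r)\to(ha,r)&&(1\leq r\leq m),\\
\pi_{i,r}&\colon(i,r)\to(i,r+1)&&(1\leq r<m),\\
\rho_{a,r}&\colon(ha,r+1)\to(ta,r)&&(1\leq r<m).
\end{align*}
The frozen subquiver $F$ is the copy of $Q$ at level $m$. Writing $p_r$ for the copy at level $r$ of $p\in\cpa{Q}$, we set
\[V=\sum_{r=1}^{m-1}\Big((W_{r+1}-W_r)_r+\sum_{a\in Q_1}\rho_{a,r}(\pi_{ha,r}a_r-a_{r+1}\pi_{ta,r})\Big).\]
\end{defn}

For $m=2$ the mutable part is $(Q,W_2-W_1)$. For acyclic $Q$ the definition gives the familiar triangle product of $Q$ with a quiver of type $\mathsf{A}_m$; compare \cite{BIRSm}.

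Put $\eps_r=\sum_ie_{(i,r)}$, so that $f=\eps_m$, and put $\pi_r=\sum_i\pi_{i,r}$. We read $\pi_0$ and $\rho_{a,0}$ as zero. The relations of $A$ are then, for $1\leq r<m$,
\begin{align}
\pi_ra_r&=a_{r+1}\pi_r,\label{eq:rel1}\\
\textstyle\sum_aa_r\rho_{a,r}&=\textstyle\sum_a\rho_{a,r}a_{r+1},\label{eq:rel2}\\
(\partial_aW_r)_r+\pi_{r-1}\rho_{a,r-1}&=(\partial_aW_{r+1})_r+\rho_{a,r}\pi_r.\label{eq:rel3}
\end{align}

Give the arrows $a_r$ \emph{weight} $3$, and the arrows $\pi_{i,r}$ and $\rho_{a,r}$ weight $1$. The sum $V^0$ of the terms of $V$ involving some $\rho_{a,r}$ has weight $5$, and all other terms have weight at least $6$. Give $t_v$ weight $5$, and give $\bar{x}$ weight $5$ minus that of $x$. All generators of $\Grel$ then have positive weight, so each cohomological degree is complete for the weight filtration. The associated graded dg-algebra is the uncompleted relative Ginzburg algebra $\Grel^0$ of $(R,F,V^0)$, which does not depend on the potentials $W_r$.

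\section{The internal Calabi--Yau property}
\label{s:CY}

We first compute the cohomology of $\Grel^0$. Let $A^0$ be the algebra of $m\times m$ matrices with
\begin{equation}
\label{eq:A0}
\eps_rA^0\eps_s=\Lambda_{\geq s-r}/\Lambda_{\geq s}.
\end{equation}
Multiplication is well-defined because $\Lambda_{\geq p}\Lambda_{\geq q}\subseteq\Lambda_{\geq p+q}$ for all integers $p$ and $q$. Send $a_r$ to $a$ in position $(r,r)$, send $\pi_{i,r}$ to $e_i$ in position $(r+1,r)$, and send $\rho_{a,r}$ to $a^*$ in position $(r,r+1)$. These elements satisfy \eqref{eq:rel1}--\eqref{eq:rel3} with all $W_r=0$; for \eqref{eq:rel3} with $r=1$, note that $a^*$ vanishes in position $(1,1)$. We obtain a morphism of dg-algebras $\Grel^0\to A^0$. It preserves weights if we give $a$ and $a^*$ weights $3$ and $2$ in $\Lambda$, and add $r-s$ in position $(r,s)$.

\begin{lem}
\label{l:graded-exact}
For every vertex $v$ of $R$, the cohomology of $C_v(A^0)$, formed using $V^0$, is one-dimensional and spanned by $e_v$ in degree $0$.
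\end{lem}
\begin{proof}
Fix $s$, and put $X=A^0\eps_s$, $X_r=\eps_rX$ and $X_0=0$. By \eqref{eq:A0}, the maps $\pi_r$ are inclusions
\[0=X_0\subseteq X_1\subseteq\dotsb\subseteq X_m,\qquad X_r/X_{r-1}=\Lambda_{s-r}.\]
For $i\in Q_0$ and $1\leq r\leq m$, consider
\[K_r\colon\quad e_iX_r\longrightarrow\bigoplus_{ta=i}e_{ha}X_r\oplus\bigoplus_{ha=i}e_{ta}X_{r-1}\longrightarrow e_iX_{r-1},\]
with maps $x\mapsto(ax,\rho_ax)$ and $(u,w)\mapsto\sum\rho_au_a-\sum aw_a$. This is a complex by \eqref{eq:rel2}. For $r<m$, the inclusions form a chain map $K_r\to K_{r+1}$, by \eqref{eq:rel1} and \eqref{eq:rel3}.

Let $v=(i,r)$ with $r<m$. The arrows leaving $v$ are $\pi_{i,r}$, the $a_r$ with $ta=i$, and the $\rho_{a,r-1}$ with $ha=i$. Write $(z,u,w)$ for the corresponding components of an element of degree $-2$ in $C_v(X)$. Up to an overall sign on each target summand, its image has components
\[az-\pi u_a,\qquad\rho_az-\pi w_a,\qquad\textstyle\sum\rho_au_a-\sum aw_a.\]
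Thus $C_v(X)$ is isomorphic to the cone of $K_r\to K_{r+1}$, and so is quasi-isomorphic to $K_{r+1}/K_r$. This quotient is \eqref{eq:koszul} with $n=s-r\leq m-1$. By Lemma~\ref{l:koszul} it is acyclic unless $s=r$, in which case its cohomology is spanned by $e_v$.

For $v=(i,m)$, the complex $C_v(X)$ is likewise the cone of the inclusion between the two complexes $\bigoplus_{ha=i}e_{ta}X_r\to e_iX_r$ with $r=m-1$ and $r=m$. The quotient is
\[\bigoplus_{ha=i}e_{ta}\Lambda_{s-m}\longrightarrow e_i\Lambda_{s-m}.\]
It is zero for $s<m$. For $s=m$ it is the standard resolution of a simple right $\KK Q$-module.
\end{proof}

\begin{thm}
\label{t:formal}
For any potentials $W_1,\dotsc,W_m$, the dg-algebra $\Grel$ is concentrated in degree $0$, and $\gr A\cong A^0$ for the weight filtration.
\end{thm}
\begin{proof}
Let $Z$ be the cone of $\Grel^0\to A^0$, and let $\fm^0$ be the arrow ideal of $\Grel^0$. Formula \eqref{eq:tor} also holds without completion, so Lemma~\ref{l:graded-exact} shows that $\fm^0\otimes_{\Grel^0}Z\to Z$ is a quasi-isomorphism. Its source has a finite filtration whose subquotients are complexes $e_uZ$, shifted in degree and strictly raised in weight. The weights of $Z$ are non-negative, so $Z$ is acyclic by induction on weight. Hence $H^*(\Grel^0)=A^0$.

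Write $d_0$ for the differential of $\Grel^0$. The lowest-weight term of a cycle of negative degree in $\Grel$ is a $d_0$-cycle, hence a $d_0$-boundary. Subtracting a boundary therefore raises the lowest weight of the cycle. By iteration and completeness, the cycle is a boundary.

Now let $y$ have degree $-1$, with $dy\neq0$. If its lowest-weight term is a $d_0$-cycle, we may raise the lowest weight of $y$ in the same way without changing $dy$. That weight cannot exceed the lowest weight of $dy$, so the process stops. At that point the lowest-weight term of $dy$ is a $d_0$-boundary. Thus the associated graded of $d(\Grel^{-1})$ is the space of $d_0$-boundaries in degree $0$, and $\gr A=H^0(\Grel^0)=A^0$.
\end{proof}

\begin{rem}
By Theorem~\ref{t:formal}, the complexes \eqref{eq:left-res} resolve the simple $A$-modules. This is the criterion used in \cite[\S4]{P2}, based on \cite[Thm.~5.7]{P1}, for $A$ to be bimodule internally $3$-Calabi--Yau. For $m=2$ we obtain an alternative to $A_{Q,W}$ with half as many frozen vertices.
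\end{rem}

\section{The boundary algebra}
\label{s:boundary}

Relation \eqref{eq:rel3} gives two expressions for one element of $A$, which will play the role of $a^*$.

\begin{lem}
\label{l:psi}
For $1\leq r\leq m$ there is a continuous surjective homomorphism $\psi_r\colon\Pi\to\eps_rA\eps_r$ with
\[\psi_r(e_i)=e_{(i,r)},\qquad\psi_r(a)=a_r,\qquad\psi_r(a^*)=(\partial_aW_r)_r+\pi_{r-1}\rho_{a,r-1}.\]
It satisfies $\psi_r(I_r)\subseteq\pi_{r-1}A$. For $r<m$, we also have $\psi_r(I_{r+1})\subseteq A\pi_r$, and $\pi_r\psi_r(x)=\psi_{r+1}(x)\pi_r$ for all $x\in\Pi$.
\end{lem}
\begin{proof}
Using $\sum_a[a,\partial_aW_r]=0$, then \eqref{eq:rel1} and \eqref{eq:rel2}, we find
\[\sum_a[\psi_r(a),\psi_r(a^*)]=\pi_{r-1}\sum_a(a_{r-1}\rho_{a,r-1}-\rho_{a,r-1}a_r)=0,\]
so $\psi_r$ is well-defined. The terms of $\partial_aW_r$ have weight at least $3$, while $a^*$ has weight $2$. Hence $\psi_r$ is filtered, and by Theorem~\ref{t:formal} its associated graded map is the projection $\Lambda\to\Lambda/\Lambda_{\geq r}$. By completeness, $\psi_r$ is surjective.

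The identity $\pi_r\psi_r(x)=\psi_{r+1}(x)\pi_r$ holds for $x=a$ by \eqref{eq:rel1}. For $x=a^*$, relation \eqref{eq:rel3} gives
\[\pi_r\psi_r(a^*)=\pi_r(\partial_aW_{r+1})_r+\pi_r\rho_{a,r}\pi_r=\psi_{r+1}(a^*)\pi_r.\]
It therefore holds for all $x$. The generators of $I_r$ map to $\pi_{r-1}\rho_{a,r-1}$, and those of $I_{r+1}$ map to $\rho_{a,r}\pi_r$. The two inclusions follow from the identity just proved, since $\pi_{r-1}A$ and $A\pi_r$ are closed.
\end{proof}

\begin{thm}
\label{t:boundary}
Let $B_s=\Pi/I_1\dotsm I_s$. The map $x\mapsto\pi_{m-1}\dotsm\pi_s\psi_s(x)$ induces an isomorphism of $\Pi$-modules $B_s\cong fA\eps_s$, where $\Pi$ acts on the target through $\psi_m$. In particular, $fAf\cong B_m$ as algebras, and $fA\cong B_1\oplus\dotsb\oplus B_m$ as modules.
\end{thm}
\begin{proof}
The map is $\Pi$-linear by Lemma~\ref{l:psi}. We have $\psi_1(I_1)=0$, and for $s>1$,
\[\psi_s(I_1\dotsm I_{s-1})\psi_s(I_s)\subseteq\psi_s(I_1\dotsm I_{s-1})\pi_{s-1}A=\pi_{s-1}\psi_{s-1}(I_1\dotsm I_{s-1})A.\]
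By induction and continuity, the kernel $K$ of our map contains $I_1\dotsm I_s$.

After shifting weights by $m-s$, the associated graded map is the projection $\Lambda\to\Lambda/\Lambda_{\geq s}=fA^0\eps_s$. So the map is surjective, and $\gr K\subseteq\Lambda_{\geq s}$. Each $\gr I_r$ contains every $a^*$, and hence
\[\Lambda_{\geq s}=(\Lambda_{\geq1})^s\subseteq\gr(I_1\dotsm I_s)\subseteq\gr K\subseteq\Lambda_{\geq s}.\]
Two nested closed subspaces with the same associated graded are equal, so $K=I_1\dotsm I_s$.
\end{proof}

Transversality is exactly the condition needed to apply Theorem~\ref{t:amiot}.

\begin{prop}
\label{p:finite}
The Jacobian algebra $J$ of the mutable part of $(R,F,V)$ is finite-dimensional if and only if $W_1,\dotsc,W_m$ are pairwise transverse.
\end{prop}
\begin{proof}
Assume transversality, and let $r<m$. By Lemma~\ref{l:psi},
\[\psi_r(I_{r+1})\psi_r(I_{r+2}\dotsm I_m)\subseteq A\psi_{r+1}(I_{r+2}\dotsm I_m)\pi_r.\]
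The image of $\psi_m$ vanishes in $J$, so descending induction shows that $\psi_r(I_{r+1}\dotsm I_m)$ does too. Thus $\eps_rJ\eps_r$ is a quotient of $\Pi/(I_1\dotsm I_r+I_{r+1}\dotsm I_m)$. Taking products in increasing order of the indices, we have
\[\prod_{q>r}\prod_{p\leq r}(I_p+I_q)\subseteq\prod_{q>r}(I_1\dotsm I_r+I_q)\subseteq I_1\dotsm I_r+I_{r+1}\dotsm I_m.\]
Each $I_p+I_q$ contains a power of the arrow ideal, so $\eps_rJ\eps_r$ is finite-dimensional and has nilpotent radical. A sufficiently long path returns to some level many times, and so vanishes in $J$. Hence $J$ is finite-dimensional.

Conversely, let $p<q$. Place a copy of $J(Q,W_p-W_q)$ at each level $r$ with $p\leq r<q$, and zero elsewhere. Let $a_r$ act as $a$. Between consecutive copies, let $\pi_r$ act as the identity and $\rho_{a,r}$ as $\partial_a(W_p-W_{r+1})$. Relations \eqref{eq:rel1} and \eqref{eq:rel2} hold, and both sides of \eqref{eq:rel3} act as $\partial_aW_p$. This defines a $J$-module generated by the unit at level $p$. If $J$ is finite-dimensional, then so is $J(Q,W_p-W_q)$.
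\end{proof}

The next lemma is responsible for the description of Gorenstein projectives as first syzygies.

\begin{lem}
\label{l:ext2}
For every frozen vertex $v$ of $R$ and every $n\geq2$, we have $\Ext^n_A(S_v,Af)=0$.
\end{lem}
\begin{proof}
The only unfrozen arrow with head $v=(i,m)$ is $\pi_{i,m-1}$. So \eqref{eq:left-res} has length $2$, and $\Ext^2_A(S_v,Af)$ is the cokernel of
\[\bigoplus_{ta=i}e_{(ha,m)}Af\oplus\bigoplus_{ha=i}e_{(ta,m-1)}Af\longrightarrow e_{(i,m-1)}Af,\qquad(u,w)\mapsto\textstyle\sum\rho_au_a-\sum aw_a.\]
The associated graded of the target is $e_i\Lambda_{\geq1}/e_i\Lambda_{\geq m}$. A path in $e_i\Lambda_{\geq1}$ has the form $a^*u$, or the form $aw$ with $w\in\Lambda_{\geq1}$. The map is therefore surjective on associated graded spaces, and hence surjective.
\end{proof}

\section{Gorenstein projective modules}
\label{s:GP}

We now prove a version of \cite[Thm.~4.1, Thm.~4.10]{P1} that needs neither Noetherianity nor coherence. The two equivalences below follow the pattern of Kalck--Yang \cite{KaY} and Iyama--Yang \cite{IY}, and counterparts for Higgs categories appear in \cite{KW}. We include short proofs because we use their ingredients again.

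\begin{thm}
\label{t:general}
Let $(R,F,V)$ be any ice quiver with potential such that $\Grel$ is concentrated in degree $0$ and $J$ is finite-dimensional. Put $B=fAf$ and $T=fA$. Then
\begin{enumerate}
\item\label{i:T} $T\in\GP(B)$ and $\End_B(T)^{\op}\cong A$,
\item\label{i:equiv} there is a triangle equivalence $\cC_{R^\circ,V^\circ}\simeq\sGP(B)$ taking $\Gamma e_v$ to $fAe_v$, and
\item\label{i:fl} in $\cD_{\sg}(B)$, every module of finite length is isomorphic to an object of $\GP(B)$, and every object of $\GP(B)$ is a summand of a module of finite length.
\end{enumerate}
\end{thm}

Let $\cS\subseteq\per A$ be the thick subcategory generated by the simples at mutable vertices. It consists of the bounded complexes whose cohomology modules are finite-dimensional $J$-modules. Let $\cP\subseteq\per A$ be the thick subcategory generated by $Af$.

\begin{lem}
\label{l:approx}
For $X\in\per A$ and $N\geq0$, there is a triangle $P\to X\to Z\to P[1]$ with $P\in\cP$ and $\tau_{\geq-N}Z\in\cS$.
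\end{lem}
\begin{proof}
The module $J$ is perfect by Lemma~\ref{l:simples}, so $L=\ker(A\to J)$ is a finitely generated left ideal. A path meeting a frozen vertex either ends at one, or is an arrow times another such path. Thus $L=fL+(\rad A)L$, and by Nakayama's lemma $L$ is a quotient of an object of $\add Af$.

Start with $Z=X$, and suppose inductively that $\tau_{>n}Z\in\cS$, as is true for large $n$. Then $\tau_{\leq n}Z$ is perfect, so $H^n(Z)$ is finitely generated. Choose $P'\in\add Af$ and a map $P'[-n]\to Z$ with image $L\cdot H^n(Z)$ in cohomology. Its cone $Z'$ satisfies $\tau_{\geq n}Z'\in\cS$. Finitely many such steps give the triangle.
\end{proof}

\begin{lem}
\label{l:restriction}
The functor $X\mapsto fX$ induces a fully faithful functor $\per A/\cS\to\cD(B)$, whose values are pseudo-coherent.
\end{lem}
\begin{proof}
Take the triangle of Lemma~\ref{l:approx}, and let $X_N$ be the cocone of $X\to\tau_{\geq-N}Z$. Then $X_N\to X$ has cone in $\cS$, and there is a map $P\to X_N$ with cone $\tau_{<-N}Z$. So the perfect complex $fP$ maps to $fX$ with cone in degrees below $-N$. As $N$ is arbitrary, $fX$ is pseudo-coherent.

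Given $Y\in\per A$ and sufficiently large $N$, we have
\[\Hom_A(X_N,Y)\cong\Hom_A(P,Y)\cong\Hom_B(fP,fY)\cong\Hom_B(fX_N,fY).\]
The outer isomorphisms hold for degree reasons, and the middle one because $P\in\cP$. Since $fX_N\cong fX$, the functor is full. If $g\colon X\to Y$ has $fg=0$, then $g$ vanishes on $X_N$, and hence in $\per A/\cS$. This gives faithfulness.
\end{proof}

\begin{lem}
\label{l:induction}
The functor $G=\Gamma\Ltensor_{\Grel}-$ induces an equivalence $\per A/\cP\simeq\per\Gamma$, taking $\cS$ onto $\pvd\Gamma$.
\end{lem}
\begin{proof}
We identify $\per A$ with $\per\Grel$. The functor $G$ kills $Af$ and preserves upper bounds on cohomology. For mutable $v$, it takes the standard cofibrant resolution of $S_v$ over $\Grel$ to the one over $\Gamma$. By adjunction, it is therefore bijective on $\Hom_A(X,S)$ for all $S\in\cS$.

Let $X,Y\in\per A$, and apply Lemma~\ref{l:approx} to $Y$ to obtain $Y\to Z$. Since $X$ and $GX$ are perfect, for sufficiently large $N$ we have
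\[\Hom_A(X,Z)\cong\Hom_A(X,\tau_{\geq-N}Z)\cong\Hom_\Gamma(GX,G\tau_{\geq-N}Z)\cong\Hom_\Gamma(GX,GZ).\]
The map $Y\to Z$ is invertible modulo $\cP$, so full faithfulness follows as in Lemma~\ref{l:restriction}. As $\Gamma$ is non-positive, $\add\Gamma$ generates $\per\Gamma$ under shifts and cones, which gives density. The last claim holds because the simples generate $\pvd\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
By Lemma~\ref{l:simples}, there are no non-zero maps from $\cS$ to shifts of $Af$. Lemma~\ref{l:restriction} thus gives
\begin{equation}
\label{eq:ext}
\Hom_{\cD(B)}(fX,B[n])\cong\Hom_{\cD(A)}(X,Af[n])\qquad(X\in\per A).
\end{equation}
For $X=A$, this says that $\Hom_B(T,B)=Af$ and $\Ext^{>0}_B(T,B)=0$. The hypotheses are left-right symmetric, so also $\Hom_{B^{\op}}(Af,B)=T$ and $\Ext^{>0}_{B^{\op}}(Af,B)=0$. Both identifications come from multiplication, so $T$ is reflexive. Both $T$ and $Af$ are pseudo-coherent. Splicing a resolution of $T$ with the dual of a resolution of $Af$ shows that $T\in\GP(B)$.

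When $X=A$, the complex $Z$ constructed in Lemma~\ref{l:approx} lies in non-positive degrees. By Lemma~\ref{l:simples}, $\tau_{\geq-N}Z$ has no non-zero maps to $A$ or $A[1]$. The proof of Lemma~\ref{l:restriction} then gives $\Hom_B(T,T)\cong\Hom_A(X_N,A)\cong\Hom_A(A,A)$. This proves \ref{i:T}.

Let $\cT\subseteq\cD_{\sg}(B)$ be the essential image of $\per A$. Lemmas~\ref{l:restriction} and \ref{l:induction} give triangle equivalences
\[\cT\simeq\per A/\langle\cS,\cP\rangle\simeq\per\Gamma/\pvd\Gamma=\cC_{R^\circ,V^\circ}.\]
By Theorem~\ref{t:amiot}, $\cT$ is Hom-finite and $2$-Calabi--Yau, and $T$ is cluster-tilting in it. The category $\cT$ is generated by the summands of $T$, so $\cT\subseteq\sGP(B)$. It contains the simple modules $fS_v$, and hence all modules of finite length.

We next show that each $M\in\GP(B)$ lying in $\cT$ is a summand in $\cT$ of a module of finite length. Being finitely presented, $M$ is the inverse limit of a sequence of quotients $M_N$ of finite length. Let $P_\bullet$ be a complete resolution of a module representing $M[-2]$. By \eqref{eq:buchweitz}, we have $\Hom_{\sg}(M[-2],U)=H^0\Hom_B(P_\bullet,U)$ for every pseudo-coherent module $U$. Inverse limits of finite-dimensional spaces are exact, so
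\[\Hom_{\sg}(M[-2],M)=\varprojlim\Hom_{\sg}(M[-2],M_N).\]
The left-hand side is finite-dimensional, so it injects into the $N$-th term for some $N$. By Calabi--Yau duality in $\cT$, the map $\Hom_{\sg}(M_N,M)\to\Hom_{\sg}(M,M)$ is surjective. Thus $M\to M_N$ is a split monomorphism in $\cT$.

To finish, we show that every $M\in\GP(B)$ lies in $\cT$. By the previous paragraph and \eqref{eq:buchweitz}, morphism spaces in $\cD_{\sg}(B)$ from Gorenstein projective modules to objects of $\cT$ are finite-dimensional. We may therefore choose a triangle $M\to T'\to M'\to M[1]$ in $\sGP(B)$ whose first map is a left $\add T$-approximation. Since $T$ is rigid, $\Ext^1_B(M',T)=0$.

Let $P_\bullet$ be a complete resolution of $M'$, and put $Y^n=\Hom_B(P_n,T)$. This is a complex of finitely generated projective right $A$-modules. Its cohomology modules $\Hom_{\sg}(M',T[n])$ are finite-dimensional, hence perfect. It follows that $\tau_{\leq1}Y$ has a right bounded resolution by finitely generated projectives. So does $C=\coker(Y^1\to Y^2)$, because $C[-2]$ is the cone of the inclusion of $\tau_{\leq1}Y$ in $(\dotsb\to Y^1\to Y^2)$.

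By Lemma~\ref{l:simples}, $\Tor_4^A(C,S_v)=0$ for all $v$, so the minimal resolution of $C$ has length at most $3$. Since $H^1(Y)=0$, the sequence
\[0\longrightarrow\Hom_B(M',T)\longrightarrow Y^0\longrightarrow Y^1\longrightarrow Y^2\longrightarrow C\longrightarrow0\]
is exact. Hence $\Hom_B(M',T)$ is a finitely generated projective right $A$-module. Multiplying by $f$ gives $\Hom_B(M',B)\in\add Af$, and reflexivity gives $M'\in\add T$. Thus $M\in\cT$, which proves \ref{i:equiv} and \ref{i:fl}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and \ref{t:products}]
By Theorem~\ref{t:formal} and Proposition~\ref{p:finite}, the ice quiver with potential of Definition~\ref{d:tower} satisfies the hypotheses of Theorem~\ref{t:general}. Theorem~\ref{t:boundary} identifies $fAf$ with $B$ and $fA$ with $T$. Together with Theorem~\ref{t:amiot}, this proves parts (a) and (b) of Theorem~\ref{t:products}.

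Let $N$ be a finite-dimensional $B$-module, and let $U$ be the kernel of a surjection $B^n\to N$. By Lemma~\ref{l:ext2} and \eqref{eq:ext}, $\Ext^{\geq2}_B(-,B)$ vanishes on simple modules, and hence on $N$. So $U$ is pseudo-coherent and $\Ext^{>0}_B(U,B)=0$. By Theorem~\ref{t:general}\ref{i:fl} and \eqref{eq:buchweitz}, $U$ is stably isomorphic to a Gorenstein projective module. Hence $U$ and its summands lie in $\GP(B)$.

Conversely, let $M\in\GP(B)$. By Theorem~\ref{t:general}\ref{i:fl}, $M[1]$ is a summand of some such $N$ in $\cD_{\sg}(B)$. Then $M$ is a summand of $U$ in $\sGP(B)$, and so is a summand of the module $U\oplus B^k\subseteq B^{n+k}$ for some $k$. This proves (c).

Theorem~\ref{t:main} is the case $m=2$, $W_1=0$, $W_2=W$.
\end{proof}

\section{Mutation and frozen variables}
\label{s:mutation}

Let $\KK=\CC$, and keep the hypotheses of Theorem~\ref{t:general}. Assume also that $R$ has no loops or $2$-cycles, and that $(R^\circ,V^\circ)$ is non-degenerate \cite{DWZ}. The category $\GP(B)$ is Krull--Schmidt, since its objects are finitely presented modules over a complete semiperfect algebra. A cluster-tilting object is \emph{reachable} if it is obtained from $T$ by mutations, and so are its summands.

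Let $T'$ be a basic reachable cluster-tilting object. An indecomposable non-projective summand $X$ has exchange sequences
\begin{equation}
\label{eq:exchange}
0\to X\to E\to X^*\to0,\qquad0\to X^*\to E'\to X\to0,
\end{equation}
given by minimal $\add(T'/X)$-approximations. For any indecomposable summand $Y$ of $T'$, put $b_{YX}=[E:Y]-[E':Y]$, where the brackets denote multiplicities of summands.

\begin{defn}
\label{d:categorifies}
We say that $\GP(B)$ \emph{categorifies} a cluster algebra if there is a bijection $M\mapsto x_M$ from its reachable indecomposable objects to the cluster variables with the following properties. Projectives correspond to frozen variables, and reachable cluster-tilting objects correspond to clusters. After extending $x$ multiplicatively to direct sums, the exchange relations are $x_Xx_{X^*}=x_E+x_{E'}$.
\end{defn}

We recall what is known in the stable category. Quivers of reachable cluster-tilting objects have no loops or $2$-cycles, and change by Fomin--Zelevinsky mutation \cite{KY,BIRSm}. These objects and their indecomposable summands are in mutation-compatible bijection with the seeds and mutable cluster variables of any cluster algebra of geometric type with principal part $R^\circ$ \cite{CKLP,FZ4}. It remains to control the projective summands of $E$ and $E'$.

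\begin{prop}
\label{p:mutation}
If every simple $B$-module is rigid in $\cD_{\sg}(B)$, then $\GP(B)$ categorifies the cluster algebra of the ice quiver $(R,F)$.
\end{prop}
\begin{proof}
For $T'=T$, the sequences \eqref{eq:exchange} are the two halves of \eqref{eq:left-res} multiplied by $f$. So the initial matrix $(b_{YX})$ is the exchange matrix of $(R,F)$. We must show that $E$ and $E'$ never share a projective summand, and that the rows indexed by projectives follow the mutation rule.

Let $P$ be an indecomposable projective with top $S$, and put $Z=S[-1]\in\sGP(B)$. Choose a minimal triangle $T_1\to T_0\to Z\to T_1[1]$ with $T_0,T_1\in\add T'$. We claim that
\begin{equation}
\label{eq:index}
[E:P]=[T_0:X],\qquad[E':P]=[T_1:X].
\end{equation}
For $M\in\GP(B)$, the maps $M\to S$ factoring through a projective form a space of dimension $[M:P]$. This space is zero for $X$ and $X^*$. In particular, each such map on $E$ vanishes on $X$, and so comes from $X^*$. Hence
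\begin{align*}
[E:P]&=\dim\ker\big(\Hom_{\sg}(X^*,S)\to\Hom_{\sg}(E,S)\big)\\
&=\dim\coker\big(\Hom_{\sg}(E,Z)\to\Hom_{\sg}(X,Z)\big).
\end{align*}
There is no loop at $X$, so this cokernel is the top at $X$ of $\Hom_{\sg}(T',Z)$. Its dimension is $[T_0:X]$. Similarly, $[E':P]$ is the dimension of the kernel of $\Hom_{\sg}(X,S)\to\Hom_{\sg}(E',S)$. By Calabi--Yau duality, this kernel is dual to the top at $X$ of $\Hom_{\sg}(Z,T'[1])$, which has dimension $[T_1:X]$. This proves \eqref{eq:index}.

Thus the row $g_X=b_{PX}$ is the index of the rigid object $Z$ with respect to $T'$. Dehy and Keller \cite{DK} show that for such an object $T_0$ and $T_1$ have no common summand, so $P$ does not occur in both $E$ and $E'$. They also show that mutation at $X$ changes the index by
\[g'_{X^*}=-g_X,\qquad g'_Y=\begin{cases}g_Y+g_X[E':Y],&g_X\geq0,\\g_Y+g_X[E:Y],&g_X\leq0.\end{cases}\]
For non-projective $Y$ we have $[E':Y]=\max(b_{XY},0)$ and $[E:Y]=\max(-b_{XY},0)$. The displayed formula is therefore the matrix mutation rule for the row of $P$.
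\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:categorification}]
For (a), the stated exchange relations are those of Definition~\ref{d:tower} with $m=2$. Let $S$ be a simple $B$-module with projective cover $P$. By Theorem~\ref{t:main}, $\rad P\in\GP(B)$. So $\Hom_{\sg}(S,S[1])=\sHom_B(\rad P,S)$ is a quotient of $\Hom_B(\rad P,S)=\Ext^1_B(S,S)$. This space is zero, since $B$ is a quotient of $\Pi$ and $Q$ has no loops. Proposition~\ref{p:mutation} applies.

For (b), we use the ice quiver with potential of \cite[\S3]{P2}. Its mutable part is $(Q,W)$, and its relative Ginzburg algebra is concentrated in degree $0$ by \cite[\S4]{P2} and \cite[Lem.~5.10]{Wu}. So Theorem~\ref{t:general} applies. The frozen vertices are $i^+$ and $i^-$, for $i\in Q_0$, and the only unfrozen arrows meeting them are $i\to i^+$ and $i^-\to i$. The resolution \eqref{eq:left-res} of $S_{i^\pm}$ therefore has exactly one non-frozen indecomposable term, namely $Ae_i$. By Lemma~\ref{l:induction}, the image of $S_{i^\pm}$ in $\cC_{Q,W}$ is a shift of $\Gamma e_i$, and so is rigid. Proposition~\ref{p:mutation} applies again.
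\end{proof}

\section{Examples}
\label{s:examples}

We take $\KK=\CC$ throughout this section.

\begin{eg}
Let $Q$ be acyclic. Its only potential is $0$, which is transverse to itself. The ideal $I_0$ is the ideal attached in \cite{BIRS} to a Coxeter element $c$ adapted to $Q$, and $B=\Pi/I_0^m$ is the finite-dimensional algebra attached to $c^m$. Theorem~\ref{t:products}(c) says that $\GP(B)$ consists of all submodules of finitely generated projectives, as in \cite{BIRS}.
\end{eg}

\begin{eg}
Let $Q$ consist of one loop $x$, and write $y=x^*$. Then $\Pi=\CC[[x,y]]$ and $I_W=(y-W'(x))$, and distinct potentials are transverse. We obtain
\[B=\CC[[x,y]]/(g_1\dotsm g_m),\qquad T=\bigoplus_{s=1}^m\CC[[x,y]]/(g_1\dotsm g_s),\qquad g_r=y-W_r'(x).\]
This is a plane curve with smooth branches, together with the cluster-tilting module of \cite{BIKR}.
\end{eg}

\begin{eg}
Let $Q$ be an oriented cycle of length $n\geq3$, and let $W$ be this cycle. With $x=\sum a$ and $y=\sum a^*$, we have $\Pi=\CC[[x,y]]\rtimes\mu_n$, where $\mu_n$ acts with weights $(1,-1)$. The ideals are $I_0=(y)$ and $I_W=(y-x^{n-1})$. Theorem~\ref{t:main} presents the cluster category of type $\mathsf{D}_n$ as the stable category of $\mu_n$-equivariant Cohen--Macaulay modules on the curve $y(y-x^{n-1})=0$. For $n=3$ this model has three indecomposable projectives. The model for the same quiver in \cite{P2} is the Grassmannian cluster category for $\mathrm{Gr}(2,6)$, which has six.
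\end{eg}

\begin{eg}
Let $Q$ have one vertex and two loops $x$ and $y$, and let $W=x^2y+y^4$. The Jacobian algebra has relations $xy+yx$ and $x^2+4y^3$, and has dimension $9$. Here
\[\Pi=\frac{\CC\langle\!\langle x,y,x^*,y^*\rangle\!\rangle}{\overline{\langle[x,x^*]+[y,y^*]\rangle}},\qquad I_0=\overline{\langle x^*,y^*\rangle},\qquad I_W=\overline{\langle x^*-xy-yx,\ y^*-x^2-4y^3\rangle}.\]
The local algebra $B=\Pi/I_0I_W$ maps onto $\CC\langle\!\langle x,y\rangle\!\rangle$, so it is not Noetherian. Its stable category of Gorenstein projectives is nevertheless Hom-finite and $2$-Calabi--Yau, and the module $\CC\langle\!\langle x,y\rangle\!\rangle=\Pi/I_0$ is cluster-tilting in it. Taking $W_r=rW$ in Theorem~\ref{t:products} gives such a category, with $m-1$ non-projective summands in its cluster-tilting object, for every $m\geq2$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{Am} C.~Amiot, Cluster categories for algebras of global dimension 2 and quivers with potential, \emph{Ann. Inst. Fourier} \textbf{59} (2009).

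\bibitem{ART} C.~Amiot, I.~Reiten and G.~Todorov, The ubiquity of generalized cluster categories, \emph{Adv. Math.} \textbf{226} (2011).

\bibitem{BCS} T.~Bozec, D.~Calaque and S.~Scherotzke, Relative critical loci and quiver moduli, arXiv:2006.01069.

\bibitem{BBK} S.~Brenner, M.~C.~R.~Butler and A.~D.~King, Periodic algebras which are almost Koszul, \emph{Algebr. Represent. Theory} \textbf{5} (2002).

\bibitem{BIRS} A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott, Cluster structures for 2-Calabi--Yau categories and unipotent groups, \emph{Compos. Math.} \textbf{145} (2009).

\bibitem{BIRSm} A.~B.~Buan, O.~Iyama, I.~Reiten and D.~Smith, Mutation of cluster-tilting objects and potentials, \emph{Amer. J. Math.} \textbf{133} (2011).

\bibitem{Bu} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

\bibitem{BIKR} I.~Burban, O.~Iyama, B.~Keller and I.~Reiten, Cluster tilting for one-dimensional hypersurface singularities, \emph{Adv. Math.} \textbf{217} (2008).

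\bibitem{CKLP} G.~Cerulli Irelli, B.~Keller, D.~Labardini-Fragoso and P.-G.~Plamondon, Linear independence of cluster monomials for skew-symmetric cluster algebras, \emph{Compos. Math.} \textbf{149} (2013).

\bibitem{DK} R.~Dehy and B.~Keller, On the combinatorics of rigid objects in 2-Calabi--Yau categories, \emph{Int. Math. Res. Not.} (2008).

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, Quivers with potentials and their representations I: Mutations, \emph{Selecta Math.} \textbf{14} (2008).

\bibitem{EE} P.~Etingof and C.-H.~Eu, Koszulity and the Hilbert series of preprojective algebras, \emph{Math. Res. Lett.} \textbf{14} (2007).

\bibitem{FZ4} S.~Fomin and A.~Zelevinsky, Cluster algebras IV: Coefficients, \emph{Compos. Math.} \textbf{143} (2007).

\bibitem{GLS} C.~Gei\ss, B.~Leclerc and J.~Schr\"oer, Kac--Moody groups and cluster algebras, \emph{Adv. Math.} \textbf{228} (2011).

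\bibitem{IY} O.~Iyama and D.~Yang, Silting reduction and Calabi--Yau reduction of triangulated categories, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018).

\bibitem{KaY} M.~Kalck and D.~Yang, Relative singularity categories I: Auslander resolutions, \emph{Adv. Math.} \textbf{301} (2016).

\bibitem{KL} B.~Keller and J.~Liu, On Amiot's conjecture, arXiv:2311.06538.

\bibitem{KW} B.~Keller and Y.~Wu, Relative cluster categories and Higgs categories with infinite-dimensional morphism spaces, arXiv:2307.12279.

\bibitem{KY} B.~Keller and D.~Yang, Derived equivalences from mutations of quivers with potential, \emph{Adv. Math.} \textbf{226} (2011).

\bibitem{P1} M.~Pressland, Internally Calabi--Yau algebras and cluster-tilting objects, \emph{Math. Z.} \textbf{287} (2017).

\bibitem{P2} M.~Pressland, A categorification of acyclic principal coefficient cluster algebras, \emph{Nagoya Math. J.} \textbf{252} (2023).

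\bibitem{To} R.~Tomonaga, Auslander correspondence for higher stable dg categories and cluster Morita theory, arXiv:2608.30740.

\bibitem{Wu} Y.~Wu, Categorification of ice quiver mutation, \emph{Math. Z.} \textbf{304} (2023).

\end{thebibliography}
\end{document}
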